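\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\drop}{\operatorname{drop}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qset}{\mathcal{Q}}
\newcommand{\aset}{\mathcal{A}}
\newcommand{\List}{\textsc{List}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Pass}{\textsc{Pass}}

\title{The Threshold for Subquadratic Estimation\\ of the Metric Steiner Tree Cost is $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many distance queries are needed to estimate the cost of a minimum Steiner tree in an $n$-point metric. Chen, Khanna and Tan showed that every factor below $5/3$ requires $\Omega(n^2)$ queries, and that $\tilde O(n^{13/7})$ queries suffice for a factor $2-\eta_0$, where $\eta_0$ is a very small constant. Mahabadi, Roghani, Tarnawski and Vakilian recently showed that $3/2$ is the optimal exponent for a factor of this form. For the factors between $5/3$ and $2-\eta_0$, no subquadratic bound was known.

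Our main result covers this whole range. For all constants $\eps,\delta>0$, the cost can be estimated to within a factor of $5/3+\eps$ with $O(n^{7/4+\delta})$ queries. Hence $5/3$ is the exact threshold for subquadratic estimation, and the exponent stays bounded away from $2$ as the factor approaches it.

We also obtain the factor $\sqrt3+\eps$ with $O(n^{5/3+\delta})$ queries, and the factor $1.81$ with $O(n^{3/2+\delta})$ queries. The last exponent matches the known lower bound.
\end{abstract}

\section{Introduction}

An instance of the metric Steiner Tree problem consists of a metric $w$ on a set $V$ of $n$ points and a set $T\subseteq V$ of $k$ terminals. We write $\opt$ for the least cost of a tree that contains $T$. The algorithm knows $V$ and $T$, and it learns $w$ by querying one distance at a time. It \emph{estimates the cost to within a factor of $\alpha$} if it outputs a number between $\opt$ and $\alpha\cdot\opt$.

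A minimum spanning tree of $T$ costs at most $2\cdot\opt$, so the estimator of Czumaj and Sohler \cite{CS09} gives the factor $2+\eps$ with $\tilde O(k)$ queries. Chen, Khanna and Tan \cite{CKT23} began the study of smaller factors. They proved that any constant factor below $5/3$ needs $\Omega(n^2)$ queries, and they observed that $O(nk)$ queries give the factor $5/3$. The latter bound is quadratic when $k=\Theta(n)$. Their main theorem is that $\tilde O(n^{13/7})$ queries suffice, for every $k$, to obtain the factor $2-2^{-40}$.

Later work improved the number of queries for factors just below $2$. The upper bound was lowered to $\tilde O(n^{5/3})$ in \cite{MRTV25}, and the lower bound was raised from $\tilde\Omega(n^{6/5})$ to $\tilde\Omega(n^{7/5})$ in \cite{MTV26}. Most recently, Mahabadi, Roghani, Tarnawski and Vakilian \cite{MRTV26} obtained a factor $2-\eta_0$ with $\tilde O(n^{3/2})$ queries. They also proved that every constant factor below $2$ needs $\Omega(n^{3/2-\delta})$ queries, for every $\delta>0$. All of these algorithms detect some small saving over the spanning tree, and the resulting constant $\eta_0$ is very small. This leaves the question of how good an estimate can be obtained from $o(n^2)$ queries.

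\subsection{Our Results}

Our main result answers this question.

\begin{theorem}\label{thm:main}
For all constants $\eps,\delta>0$, there is a randomized algorithm that performs $O(n^{7/4+\delta})$ queries and with high probability estimates the metric Steiner Tree cost to within a factor of $5/3+\eps$.
\end{theorem}

By the lower bound of \cite{CKT23}, the constant $5/3$ cannot be decreased. The exponent does not depend on $\eps$, so the query complexity drops by a polynomial factor as soon as the approximation factor exceeds $5/3$.

The proof separates the distance scales of the instance. At a scale with few well-separated terminals, we can afford to read all distances from these terminals, which gives the factor $5/3$. At a scale with many of them, we run the loss-contracting greedy algorithm of Robins and Zelikovsky \cite{RZ05} locally. There are two obstacles. First, most full components cannot be found with few queries. We overcome this with a structural inequality: restricting to components that \emph{can} be found costs at most $2\cdot\opt-\MST$, where $\MST$ is the cost of the terminal spanning tree. The restriction is therefore cheap whenever the spanning tree is a poor estimate. Second, the greedy algorithm is sequential. We show how to simulate one pass of it locally, at a cost almost linear in the degree of the relevant hypergraph. Two passes give the factor $\sqrt2+1/4<5/3$ at these scales.

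Our second result trades accuracy for queries.

\begin{theorem}\label{thm:tradeoff}
For all constants $\eps,\delta>0$, the metric Steiner Tree cost can be estimated with high probability
\begin{itemize}
\item to within a factor of $\sqrt3+\eps$, by performing $O(n^{5/3+\delta})$ queries; and
\item to within a factor of $\frac{5+\sqrt5}{4}+\eps$, by performing $O(n^{3/2+\delta})$ queries.
\end{itemize}
\end{theorem}

Since $(5+\sqrt5)/4<1.81$, this theorem and the lower bound of \cite{MRTV26} show that the optimal exponent is $3/2$ for every factor in $[1.81,2)$. Table~\ref{tab} collects the bounds.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
Factor $\alpha$ & Lower bound & Previous upper bound & This paper\\
\hline
$1\le \alpha<5/3$ & $\Omega(n^2)$ \cite{CKT23} & $O(n^2)$ & \\
$5/3<\alpha\le\sqrt3$ & $\Omega(n^{3/2-\delta})$ \cite{MRTV26} & $O(n^2)$ & $O(n^{7/4+\delta})$\\
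$\sqrt3<\alpha<1.81$ & $\Omega(n^{3/2-\delta})$ \cite{MRTV26} & $O(n^2)$ & $O(n^{5/3+\delta})$\\
$1.81\le\alpha<2-\eta_0$ & $\Omega(n^{3/2-\delta})$ \cite{MRTV26} & $O(n^2)$ & $O(n^{3/2+\delta})$\\
$2-\eta_0\le\alpha<2$ & $\Omega(n^{3/2-\delta})$ \cite{MRTV26} & $\tilde O(n^{3/2})$ \cite{MRTV26} & \\
\hline
\end{tabular}
\caption{The query complexity of estimation, in the worst case over $k$.}\label{tab}
\end{table}

The strongest statement one could hope for is that the exponent is $3/2$ throughout $(5/3,2)$. We do not prove or refute this; below $(5+\sqrt5)/4$ a gap in the exponent remains. The factor exactly $5/3$ also remains open. Our theorems bound the number of queries, and we make no claim about running time.

Several ingredients come from earlier work. Loss is due to Karpinski and Zelikovsky \cite{KZ97}, and loss contraction to \cite{RZ05}. Replacing a greedy algorithm by a few threshold passes is standard in streaming set cover \cite{CW16}, and we separate scales by the shifting technique \cite{HM85}. Exploring small clusters of net points goes back to \cite{CS09}. Covering high-degree terminals by random points, and solving scales with few clusters by brute force, appear in \cite{CKT23,MRTV25,MRTV26}; the last of these also uses an implicit net. Our local simulation borrows level-by-level filtering with early termination from Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos \cite{KMNT20}, and its rule for slowing down busy nodes resembles that of Ghaffari \cite{Gha16}.

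\paragraph{Organization.}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:alg} presents the algorithm and proves both theorems, assuming two subroutines. These are provided in Sections~\ref{sec:pass} and~\ref{sec:access}.

\section{Preliminaries}\label{sec:prelim}

Let $\MST$ be the cost of a minimum spanning tree of $T$, so $\opt\le\MST\le2\cdot\opt$. Let $\nu(a)$ be the number of its edges that are longer than $a$, and let $E_a$ be the set of pairs of terminals at distance at most $a$. The graph $(T,E_a)$ has $1+\nu(a)$ connected components. For a weighted graph $G$, we write $\mst(G)$ for its minimum spanning tree cost, and $G_{\le\tau}$ for the subgraph formed by its edges of length at most $\tau$. Recall that $\mst(G)$ is the integral over $\tau\ge0$ of the number of connected components of $G_{\le\tau}$ minus one.

Hidden constants may depend on $\eps$ and $\delta$. The notation $\tilde O$ hides polylogarithmic factors, and $\hat O$ hides factors $n^{o(1)}$. ``With high probability'' means with probability $1-n^{-c}$ for an arbitrarily large constant $c$.

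A \emph{full component} is a tree whose leaves are labeled by terminals and whose inner vertices are labeled by points of $V$. Labels may repeat, and the length of an edge is the distance between its two labels. A full component is regarded as connecting the labels of its leaves. We use three known results.

\begin{fact}[\cite{CS09}]\label{fact:cs}
With $\tilde O(k)$ queries one can find, with high probability, a number $M$ such that $\MST\le M\le2\cdot\MST$.
\end{fact}

\begin{fact}[\cite{BD97}]\label{fact:bd}
For every $\eps>0$ there is an integer $q$ such that, in every instance, $T$ is connected by a family of full components that have at most $q$ leaves each and total length at most $(1+\eps)\opt$.
\end{fact}

\begin{fact}[\cite{Zel93,Du95}; see {\cite[Appendix A]{CKT23}}]\label{fact:du}
Every set $T'\subseteq V$ has a Steiner tree in which each edge has an endpoint in $T'$, and whose cost is at most $5/3$ times the minimum Steiner tree cost of $T'$.
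\end{fact}

The terminals lie on a path of length at most $2\cdot\MST$. Cutting this path into intervals gives the following.

\begin{observation}\label{obs:pack}
For every $\rho>0$, the set $T$ can be partitioned into at most $1+2\cdot\MST/\rho$ sets of diameter at most $\rho$.
\end{observation}

\section{The Estimation Algorithm}\label{sec:alg}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:tradeoff}. Fix $p\in\{1,2,3\}$, and let
\[
\alpha_1=\frac{5+\sqrt5}{4},\qquad \alpha_2=\sqrt3,\qquad \alpha_3=\sqrt2+\frac14=1.664\ldots
\]
We obtain the factor $\max\{\alpha_p,5/3\}+O(\eps)$ with $O(n^{2-1/(p+1)+O(\delta)})$ queries, where the constants in $O(\eps)$ and $O(\delta)$ are absolute. Both theorems follow by rescaling $\eps$ and $\delta$. Assume that $\eps,\delta<1$, and take $M$ and $q$ from Facts~\ref{fact:cs} and~\ref{fact:bd}. We may assume that $M>0$.

\subsection*{Overview of the algorithm}

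We split the distance scales into windows and estimate the contribution of each window separately. At scale $\lambda$, the terminals are represented by about $\kappa=M/\lambda$ net points. All scales with small $\kappa$ form a single top window, which is handled with $\tilde O(n\kappa)$ queries.

In a lower window, we can afford to connect slightly fewer than $\kappa$ points, called hubs, to a common root. A net point \emph{sees} the points that are nearer to it than any hub. With random hubs, it sees only about $D=n/\kappa$ points. After more hubs are added, each point is also seen by very few net points. We use only those full components whose leaves, apart from one, see a common inner vertex. Each net point lies in $\hat O(D)$ candidate sets of leaves, and each candidate can be examined with $\hat O(n)$ queries. Adding the further hubs multiplies the cost of a local computation by about $D$, and so does each greedy pass. The exponents $2-1/(p+1)$ arise from balancing $n\kappa$ against $nD^p$.

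\subsection*{Step 1. Splitting the scales into windows}

For $a>0$ and $\Lambda\in(0,\infty]$, let $\opt(a,\Lambda)$ be the minimum of $w(E)+\Lambda z$ over all edge sets $E$, where $z+1$ is the number of connected components of $(V,E\cup E_a)$ that contain terminals. Here $\infty\cdot0=0$.

Let $m=\lceil24q/\eps\rceil$ and $R=2^m$. Choose $i\in\{0,\dots,m-1\}$ uniformly at random, and set $\lambda_j=2^iR^{j-1}\eps M/n$ for $j\ge0$. Let $j^*=O(\log n)$ be the first index with $M/\lambda_{j^*}\le n^{p/(p+1)}$. Set $\Lambda_j=3\lambda_{j+1}$ for $j<j^*$, and $\Lambda_{j^*}=\infty$.

A \emph{solution for window $j$} is a family $\qset$ of full components with at most $q$ leaves each. Its cost is $w(\qset)+\Lambda_jz$, where $z+1$ is the number of connected components into which $\qset$ and $E_{\lambda_j/2}$ together divide $T$.

\begin{lemma}\label{lem:windows}
We have $\opt\le3\eps M+\sum_{j\le j^*}\opt(3\lambda_j,\Lambda_j)$. Moreover, there are solutions for the windows whose costs $F_j$ satisfy $\sum_jF_j\le(1+\eps)\opt+Z$, where $Z\ge0$ and $\E[Z]\le\eps\cdot\opt$.
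\end{lemma}

\begin{proof}
Let $a<a'$. If an edge set together with $E_a$ leaves $z+1$ groups of terminals, then adding at most $z$ edges of $E_{a'}$ connects the two ends of every edge of $E_{a'}$. Hence $\opt(a,\infty)\le\opt(a,a')+\opt(a',\infty)$. The first assertion follows by iterating this, since $\opt\le3\lambda_0n+\opt(3\lambda_0,\infty)$.

For the second, take the family from Fact~\ref{fact:bd}. Give a full component $Q$ to window $j<j^*$ if $\lambda_j/2<w(Q)\le\lambda_{j+1}/2$, and to window $j^*$ if $w(Q)>\lambda_{j^*}/2$. In window $j$, the leaves of the shorter full components are already connected by $E_{\lambda_j/2}$. Omitting a longer one increases $z$ by at most $q$. So the total penalty $Z$ is at most $\sum_Q3q\sum_{j:\lambda_j<2w(Q)}\lambda_j$. As $i$ and $j$ vary, the numbers $\lambda_j$ run once through a geometric sequence of ratio $2$. The inner sum therefore has expectation at most $4w(Q)/m$, and $\E[Z]\le24q\cdot\opt/m$.
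\end{proof}

Fix these solutions. From now on we work in one window, and write $\lambda,\Lambda,F$ without the index. Let $\kappa=M/\lambda=O(n)$. We call a nonnegative random variable \emph{negligible} if its expectation is at most
\[
\zeta\cdot\lambda\,\nu(\lambda/2)+o(M/\log n),
\]
where the constant $\zeta$ can be made arbitrarily small by the choice of the constants introduced below. We write $A\lesssim B$ if $A$ is at most $B$ plus a negligible term. Since $\sum_j\lambda_j\nu(\lambda_j/2)\le4\cdot\MST$, the negligible terms of all windows can be given total expectation at most $\eps M$. Our goal in each window is to compute a number $X$ with
\begin{equation}\label{eq:goal}
\opt(3\lambda,\Lambda)\ \lesssim\ X\ \lesssim\ \max\{\alpha_p,5/3\}\cdot F.
\end{equation}
We assume that all high probability events occur. The remaining outcomes do not affect our bounds on expectations, since all values are at most $n^{O(1)}M$ and there are fewer than $n^2$ distinct queries.

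\subsection*{Step 2. The top window}

Let $\rho=\lambda/\log n$. Greedily choose a maximal set $P$ of terminals at pairwise distances greater than $\rho$, querying all distances from each chosen point. By Observation~\ref{obs:pack} this takes $\tilde O(n\kappa)=\tilde O(n^{2-1/(p+1)})$ queries. Let $X$ be the least cost of a set of edges, each incident to $P$, that connects $P$ when pairs of $P$ at distance at most $\lambda$ are joined for free. Every terminal is within $\rho$ of $P$, so $\opt(3\lambda,\infty)\le X$.

For the upper bound, move each leaf of the window solution to its nearest point of $P$. The ends of an edge of $E_{\lambda/2}$ move to points at distance at most $\lambda$. So the moved full components, together with the free edges, connect $P$, and at most $\nu(\lambda/2)$ of them are needed. Applying Fact~\ref{fact:du} to the leaves of each one gives $X\le\frac53\big(F+q\rho\,\nu(\lambda/2)\big)$. This proves \eqref{eq:goal} for the top window.

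\subsection*{Step 3. Representing a lower window by a rooted graph}

In all other windows, $\kappa\ge\sqrt n$ and $\Lambda=3R\lambda$. Let $D=\lceil n/\kappa\rceil=O(n^{1/(p+1)})$. The objects below are functions of the input and of random bits fixed in advance. We never compute them in full, and we access them only through local procedures. The following lemma is proved in Section~\ref{sec:access}.

\begin{lemma}\label{lem:access}
There are a \emph{net} $P\subseteq T$, a set $H\subseteq V$ of \emph{hubs} with $\E|H|=O(\kappa/\log^2n)$, radii $0\le\beta^*(t)\le\beta(t)\le\Lambda$ for $t\in P$, and \emph{lists} $L(v)\subseteq P$ for $v\in V$, such that the following hold with high probability. Write $B(t)=\{v\in V: w(t,v)<\beta(t)\}$.
\begin{enumerate}
\item[(N1)] $|P|=\tilde O(\kappa)$, and every terminal is within $\rho=O(\lambda/\log n)$ of $P$. Membership in $P$ can be tested with $n$ queries.
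\item[(N2)] Each of $\beta(t)$ and $\beta^*(t)$ either equals $\Lambda$ or is at least $w(t,H)$.
\item[(N3)] $|B(t)|=\tilde O(D)$ and $|B(t)\cap P|=\tilde O(1)$. One can compute $\beta(t)$, $B(t)$ and $B(t)\cap P$ with $\tilde O(n)$ queries, and $\beta^*(t)$ with $\hat O(nD)$ queries.
\item[(N4)] $|L(v)|=\hat O(1)$, and $\{t\in P:w(t,v)<\beta^*(t)\}\subseteq L(v)\subseteq\{t\in P:v\in B(t)\}$.
\item[(N5)] For $v\in B(t)$, a procedure $\List(t,v)$ returns $L(v)$ if $t\in L(v)$, and ``no'' otherwise. For each $t\in P$, its costs over all $v\in B(t)$ add up to $\hat O(nD)$ queries.
\end{enumerate}
\end{lemma}

\paragraph{Nodes.}
Join two net points if their distance is at most $\lambda$, and call the connected components \emph{clusters}. A cluster is \emph{rooted} if it contains a point $t$ with $\beta(t)\le\lambda$, or if it is \emph{large}, meaning that it has more than $\log^cn$ points. We choose $c$ so that there are $O(\kappa/\log^2n)$ large clusters. The clusters that are not rooted are called \emph{nodes}. Let $U$ be the set of nodes and $N=|U|$. As in Step 2, the ends of an edge of $E_{\lambda/2}$ have their nearest net points in the same cluster, so $N\le1+\nu(\lambda/2)$.

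We add a \emph{root} $o$. For $t\in P$, let $[t]$ be the node that contains $t$, or $o$ if the cluster of $t$ is rooted. By (N3), a breadth-first search finds $[t]$ with $\tilde O(n)$ queries.

\paragraph{States.}
A \emph{state} is a multigraph $G$ on $U\cup\{o\}$ with nonnegative edge lengths, in which every node has a \emph{root edge} (an edge to $o$) of length at most $\Lambda$. An \emph{oracle} for $G$ takes a node, and returns its shortest root edge and all shorter edges incident to it.

The state $G^\circ$ has an edge $[t][t']$ of length $w(t,t')$ for all $t,t'\in P$, and an edge $[t]o$ of length $\beta(t)$ for all $t\in P$. Loops are ignored. The state $G^*$ also has the edges $[t]o$ of length $\beta^*(t)$. By (N3), their oracles cost $\tilde O(n)$ and $\hat O(nD)$ queries per call, respectively.

We use a locally computable substitute for $\mst(G)$. Let $S$ be a large constant. A connected component of $G_{\le\tau}$ is \emph{small} if it avoids $o$ and has at most $S$ nodes. Let $\Pi_\tau(G)$ be the partition of $U\cup\{o\}$ into the small connected components and one further class. For a set $E$ of edges with lengths, let $r_\tau(E)$ be the amount by which the number of classes decreases when they are merged along $E_{\le\tau}$. Define
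\[
\Phi(G)=\int_0^\Lambda\big(|\Pi_\tau(G)|-1\big)\,d\tau,\qquad \drop_G(E)=\int_0^\Lambda r_\tau(E)\,d\tau .
\]
Let $\tau(a)$ be the least level at which the connected component of the node $a$ is not small. If $\tau(a)>0$, the \emph{cell} of $a$ is its connected component under the edges shorter than $\tau(a)$.

\begin{observation}\label{obs:state}
Every state $G$ has the following properties.
\begin{enumerate}
\item[(S1)] $\Phi(G)\le\mst(G)\le\Phi(G)+N\Lambda/S$.
\item[(S2)] $\drop_G(E)$ is subadditive in $E$, and it does not increase when edges are added to $G$. Also, $\Phi(G\cup E)\le\Phi(G)-\drop_G(E)\le\mst(G\cup E)$.
\item[(S3)] The drop is additive over edge sets that touch no common cell. If the edges of $E$ are incident to at most $q$ nodes, then $\drop_G(E)\le q\Lambda$, and it can be computed with $qS$ oracle calls.
\item[(S4)] $\Phi(G)$ is a sum over the cells. Each term is at most $S\Lambda$ and can be computed with $S$ oracle calls.
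\end{enumerate}
\end{observation}

\begin{proof}
At each level, at most $N/S$ connected components have more than $S$ nodes, which gives (S1). The function $r_\tau$ is the rank function of a contracted graphic matroid, and adding edges to $G$ makes $\Pi_\tau(G)$ coarser. Merging $\Pi_\tau(G)$ along $E_{\le\tau}$ gives a partition that is at least as fine as $\Pi_\tau(G\cup E)$, and at least as coarse as the partition into connected components of $(G\cup E)_{\le\tau}$. This gives (S2).

All nodes of a cell have the same value $\tau(a)$. The cells are disjoint, they have at most $S$ nodes each, and every small connected component lies within a cell. Edge sets that touch no common cell therefore share only the class of $o$, and their ranks add. Finally, run Prim's algorithm from $a$ until it reaches $o$ or an $(S+1)$-st node. This finds $\tau(a)$, the cell of $a$, and its partitions at all levels. Thus (S3) and (S4) hold.
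\end{proof}

\paragraph{Items and moves.}
An \emph{item} is a pair $x=(v,A)$ with $v\in V$, $A\subseteq L(v)$ and $1\le|A|\le q$. Its \emph{support} is the set of nodes of the form $[t]$ with $t\in A$. Let $T_v$ be the set of terminals at distance greater than $\rho$ from all of $L(v)$, and let $\gamma(v)=w(v,T_v)+\rho$.

A \emph{move} of $x$ is obtained as follows. Take a full component with at most $2q$ vertices, whose leaves have labels in $A$ and whose inner vertices have labels in $\bigcup_{t\in A}B(t)$. If $T_v\neq\emptyset$, one leaf may instead be $o$, attached to a vertex labeled $v$ by a \emph{virtual edge} of length $\gamma(v)$. Choose a set of non-virtual \emph{loss edges} that connects each inner vertex to exactly one leaf. Contract the loss edges, and replace each leaf label $t$ by $[t]$. The remaining edges keep their lengths and form an edge set $E$ on $U\cup\{o\}$. The move is the pair $(E,\ell)$, where the \emph{loss} $\ell$ is the total length of the loss edges. To \emph{apply} the move to a state is to add $E$.

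Given $L(v)$, all moves of an item can be computed with $\hat O(n+D^2)=\hat O(n)$ queries. Indeed, it suffices to know all distances from the points of $L(v)$, their balls and nodes, and the distances within $\bigcup_{t\in A}B(t)$.

\subsection*{Step 4. Running greedy passes}

A pass with threshold $y$ applies moves whose drop exceeds $y$ times their loss, until almost none is left. The next lemma, proved in Section~\ref{sec:pass}, says that such a pass can be performed locally.

\begin{lemma}\label{lem:pass}
Let $G$ be a state with an oracle of cost $c_0\ge n$, and let $y>1$ be a constant. There is a random state $G'=\Pass(G,y)$ with an oracle of cost $\hat O(D^{1+\delta})\cdot c_0$. It is obtained from $G$ by applying moves of some total loss $\ell$, and adding root edges of length $0$ at some number $f$ of nodes. It satisfies:
\begin{enumerate}
\item[(a)] $\ell+f\Lambda\lesssim\big(\Phi(G)-\Phi(G')\big)/y$;
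\item[(b)] for every family of at most $qN$ moves $(E_i,\ell_i)$, we have $\Phi(G')\lesssim\mst\big(G\cup\bigcup_iE_i\big)+y\sum_i\ell_i$, with a negligible term that does not depend on the family.
\end{enumerate}
\end{lemma}

We define $X$ as follows.
\begin{itemize}
\item If $p=3$, let $G'=\Pass(G^*,2)$, $G''=\Pass(G',\sqrt2)$, and
\[
X=\Phi(G'')+\frac{\Phi(G^*)-\Phi(G')}{2}+\frac{\Phi(G')-\Phi(G'')}{\sqrt2}.
\]
\item If $p=2$, let $y=\sqrt3$, $G'=\Pass(G^*,y)$, and $X=\Phi(G')+\big(\Phi(G^*)-\Phi(G')\big)/y$.
\item If $p=1$, let $y=(1+\sqrt5)/2$, $G'=\Pass(G^\circ,y)$, and
\[
X=\min\Big\{\Phi(G^*),\ \Phi(G')+\big(\Phi(G^\circ)-\Phi(G')\big)/y\Big\}.
\]
\end{itemize}
In each case, every state that appears has an oracle of cost $\hat O(nD^{p+2\delta})$.

We estimate each value of $\Phi$ by sampling. Assign the term of each cell in (S4) to the first net point of that cell, in a fixed order. Sample each terminal independently with probability $\log^5n/\kappa$, test it for membership in $P$, and add up the rescaled terms of the sampled net points. In expectation this uses $\tilde O(nD)$ queries and $\tilde O(1)$ oracle calls. The estimator is unbiased. Its variance is at most $S\Lambda\cdot\Phi\cdot\kappa/\log^5n=O(M^2/\log^5n)$, because $\Phi\le N\Lambda=O(M)$. So its error is negligible, and we may analyze $X$ as if it were computed exactly.

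\subsection*{Analysis: the estimate is not too small}

The lower bound in \eqref{eq:goal} follows from Lemma~\ref{lem:pass}(a) and the next claim.

\begin{claim}\label{clm:primal}
Suppose that $G$ is obtained from $G^\circ$ or $G^*$ by applying moves of total loss $\ell$, and adding root edges of length $0$ at $f$ nodes. Then $\opt(3\lambda,\Lambda)\lesssim\Phi(G)+\ell+f\Lambda$.
\end{claim}

\begin{proof}
Add to $G$ the root edges of $G^*$. Consider a virtual edge of length $\gamma(v)$. The terminal of $T_v$ nearest to $v$ is within $\rho$ of some net point $s$, and $s\notin L(v)$. By (N4), $\beta^*(s)\le w(s,v)\le\gamma(v)$. Redirect the virtual edge from $o$ to $[s]$. At every level at which this edge is present, $[s]$ is equal or adjacent to $o$, so no connectivity is lost. After all virtual edges are redirected, the graph has a spanning tree of cost at most $\mst(G)$.

Buy all loss edges, and buy the edges of the metric that correspond to the edges of this tree. By (N2), a root edge of length $\beta(t)$ or $\beta^*(t)$ pays either for an edge from $t$ to a hub or for one penalty $\Lambda$. In addition, for each hub that is within $\lambda$ of $P$, buy an edge to its nearest net point. All net points within $\lambda$ of this hub are then connected to it through $E_{3\lambda}$. So every rooted cluster is large or is connected to a hub.

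Using $E_{3\lambda}$, each terminal is now connected to a hub, to a large cluster, to one of the $f$ nodes, or to a net point whose penalty has been paid. Hence
\[
\opt(3\lambda,\Lambda)\le\mst(G)+\ell+f\Lambda+O(\Lambda)\cdot\big(|H|+\kappa/\log^2n\big).
\]
The claim follows from (S1) and the bound on $\E|H|$.
\end{proof}

\subsection*{Analysis: the estimate is not too large}

The following lemma is the structural inequality from the introduction.

\begin{lemma}\label{lem:structure}
We have $\Phi(G^*)\le\Phi(G^\circ)\lesssim2F$. Moreover, there are at most $qN$ moves $(E_i,\ell_i)$ such that
\[
\Phi(G^*)+\mst\Big(G^\circ\cup\bigcup_iE_i\Big)+\sum_i\ell_i\ \lesssim\ 3F
\qquad\text{and}\qquad \sum_i\ell_i\ \lesssim\ F/2 .
\]
\end{lemma}

\begin{proof}
Move the leaves of the window solution to their nearest net points. These full components, together with at most $z+1$ root edges of $G^\circ$, connect $U\cup\{o\}$. Start from $o$ and the ends of these root edges. Repeatedly select a full component with both a reached and an unreached leaf, call one of its reached leaves its \emph{sink}, and mark all its leaves as reached. At most $N$ full components are selected. Their total length, plus that of the root edges, is at most $F+\Lambda+q\rho N\lesssim F$. Doubling and shortcutting each of them shows that $\mst(G^\circ)\lesssim2F$.

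Fix a selected full component $Q$, and root it at its sink $s$. By suppressing vertices of degree $2$ and inserting edges of length $0$, assume that every inner vertex has exactly two children. Let $d$ denote distance in $Q$. We construct two objects, each of which connects every leaf to $s$ or to $o$. The first is a set $\aset$ of edges of $G^*$. The second is a collection of \emph{pieces}, which will become moves.

\smallskip\noindent\emph{The construction.}
A piece is a set of leaves, and its \emph{top} is their lowest common ancestor. Its \emph{key} is the leaf $t$ that minimizes $\beta^*(t)-d(t,\mathrm{top})$, with ties broken by a fixed order. A piece is \emph{open} at an ancestor $v$ of its leaves if $d(t,v)<\beta^*(t)$ for its key $t$. In that case the same inequality holds for all its leaves.

We process $Q$ from the bottom up, and every vertex other than $s$ passes one piece to its parent. A leaf passes itself. An inner vertex $v$ receives two pieces, from sides that we number $1$ and $2$ as described below. Let $t_1$ be the key of piece $1$. Let $r_v$ be the leaf on side $2$ that is nearest to $v$, whether or not it belongs to piece $2$, and let $h_v=d(v,r_v)$.

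\textbf{Case 1.} Both pieces are open at $v$. Number the sides so that the key of their union lies on side $2$. Pass the union upward. Add to $\aset$ the edge $t_1r_v$, whose length is at most $d(t_1,v)+h_v$.

\textbf{Case 2.} Some piece is not open at $v$; call it piece $1$. We \emph{finish} piece $1$ by joining its top to $r_v$, with a \emph{sink edge} of length at most $d(\mathrm{top},v)+h_v$. Pass piece $2$ upward. Add to $\aset$ the root edge of $t_1$, whose length is $\beta^*(t_1)\le d(t_1,v)$.

Finally, finish the piece that arrives at $s$ with a sink edge to $s$, and add to $\aset$ the edge from its key to $s$. A finished piece consists of the subtree of $Q$ spanned by its leaves, together with its sink edge.

By induction, every leaf below a vertex $v$ is connected by $\aset$ either to $o$ or to the key of the piece that $v$ passes upward. It is also connected by finished pieces to some leaf of that piece. So both objects connect the leaves as required.

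\smallskip\noindent\emph{The total length.}
Each edge of $Q$ is charged at most once by $\aset$, through the key of the piece passed along that edge. It is charged at most once by the finished pieces, again through the piece passed along it. Each $h_v$ is charged once: by $\aset$ in Case 1, and by a sink edge in Case 2. So the two objects have total length at most $2w(Q)+\sum_vh_v$.

We claim that $\sum_vh_v\le w(Q)$. Let $h(u)$ be the distance from $u$ to the nearest leaf below it. At an inner vertex $v$, the quantity $h(v)+h_v$ is at most the sum of the distances from $v$ to the nearest leaves on its two sides. By induction, $h(u)$ plus the sum of $h_v$ over the inner vertices of the subtree of $u$ is at most the length of this subtree. This proves the claim, and the total length is at most $3w(Q)$.

\smallskip\noindent\emph{From pieces to moves.}
A finished piece with one leaf is an edge of $G^\circ$. A piece with more leaves was formed in Case 1 at its top $v$, and so it is open at $v$. By (N4), its leaves belong to $L(v)$. Each of its inner vertices lies between some leaf $t$ and $v$, and hence belongs to $B(t)$.

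Let $r$ be the far end of its sink edge. If $r\in T_v$, replace the sink edge by the virtual edge to $o$. Otherwise, replace $r$ by a point of $L(v)$ within distance $\rho$ of it; this point lies in the same cluster. Either change adds at most $\rho$ to the length, and every leaf stays connected to $s$ or to $o$.

Now suppress the inner vertices of the piece that have only one child, and let each remaining inner vertex choose its shorter child edge as a loss edge. The result is a move. Its loss is at most half the length of the subtree spanned by the leaves of the piece. These subtrees are edge-disjoint, so the moves from $Q$ have total loss at most $w(Q)/2$.

It remains to sum over the selected full components. The sets $\aset$ and the initial root edges form a connected spanning subgraph of $G^*$. The edge sets $E_i$, the one-leaf pieces and the initial root edges form a connected spanning subgraph of $G^\circ\cup\bigcup_iE_i$. There are at most $qN$ pieces, so the additions of $\rho$ are negligible. The lemma follows from (S1).
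\end{proof}

Write $\Phi^*=\Phi(G^*)$. Every state that we use contains $G^\circ$. So by Lemmas~\ref{lem:pass}(b) and~\ref{lem:structure}, the output of any of our passes, with threshold $y$, satisfies
\begin{equation}\label{eq:pass}
\Phi\ \lesssim\ 3F-\Phi^*+(y-1)F/2 .
\end{equation}
For $p=3$, the terms involving $\Phi^*$ cancel:
\begin{align*}
X&=\tfrac12\Phi^*+\Big(\tfrac1{\sqrt2}-\tfrac12\Big)\Phi(G')+\Big(1-\tfrac1{\sqrt2}\Big)\Phi(G'')\\
&\lesssim\tfrac32F+\Big[\Big(\tfrac1{\sqrt2}-\tfrac12\Big)+\Big(1-\tfrac1{\sqrt2}\Big)(\sqrt2-1)\Big]\frac F2=\Big(\sqrt2+\tfrac14\Big)F.
\end{align*}
For $p=2$ we have $y=\sqrt3<2$, and we use $\Phi^*\lesssim2F$:
\[
X\lesssim\Big(\frac2y-1\Big)\Phi^*+\Big(1-\frac1y\Big)\frac{5+y}{2}F\lesssim\Big(\frac y2+\frac3{2y}\Big)F=\sqrt3\,F.
\]
For $p=1$, we are done if $\Phi^*\le\alpha_1F$. Otherwise the right side of \eqref{eq:pass} is at most $3F/2$, and
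\[
X\lesssim\frac{2F}{y}+\Big(1-\frac1y\Big)\frac{3F}{2}=\alpha_1F.
\]
This proves \eqref{eq:goal} in every window.

\paragraph{Completing the proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}.}
Let $X_j$ be the estimate computed in window $j$. By Lemma~\ref{lem:windows}, inequality \eqref{eq:goal} and Markov's inequality, there is an absolute constant $c$ such that, with probability at least $0.9$,
\[
\opt-c\eps M\ \le\ \sum_jX_j\ \le\ \max\{\alpha_p,5/3\}\cdot\opt+c\eps M.
\]
We output $\sum_jX_j+c\eps M$. Since $M\le4\cdot\opt$, this is an estimate of the required accuracy. The expected number of queries is $\hat O(n^{2-1/(p+1)+\delta})$. We abort a run that uses ten times this bound, and return the median of $O(\log n)$ independent runs. \qed

\section{Proof of Lemma~\ref{lem:pass}}\label{sec:pass}

Let $g$ be a small constant multiple of $\lambda$. A move $(E,\ell)$ is \emph{profitable} in a state if its drop is at least $y\ell+g$. An item is \emph{alive} if it has a profitable move. By (S2), an item that is not alive never becomes alive again. By (S3), a profitable move has loss at most $q\Lambda$.

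The pass samples alive items at a rate that grows from round to round, and it lowers the rate of the items at nodes that become busy. To find its sampled items, a node checks them against the early states first. These states are cheap to query, and they eliminate most candidates.

\subsection*{Description of the pass}

Number the items at each point $v$ by integers up to a fixed bound $\hat O(1)$. The \emph{slots} of a node $a$ are the pairs $(v,i)$, where $v\in B(t)$ for some $t\in a$ and $i$ is such an integer. By (N4), every item whose support contains $a$ occupies a slot of $a$. To \emph{open} a slot, run $\List(t,v)$ for these points $t$. If the slot holds an item whose support contains $a$, also compute the moves of that item. By (N3) and (N5), there is a number $D'=\hat O(D)$ such that, for every node, the cost of opening each of its slots once, plus $qSc_0$ per slot, is at most $D'c_0$.

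We use constants $C\ge6qS$, $K\ge2$, $\eta\le1/(4qSK^2)$ and $J$, chosen in this order after $g$ and $S$. Set
\[
\sigma_j=K^j/D',\qquad c_j=(CK)^jc_0,
\]
and let $r$ be the first index with $\sigma_r\ge JK^{2qJ}$. For $j=0,\dots,r$, round $j$ turns the state $G_j$ into $G_{j+1}$. Here $G_0=G$ and $G'=G_{r+1}$.

Each node has a counter $s_j(a)\le J$, initially $0$. A node may \emph{fail}. It then receives a root edge of length $0$, its counter is frozen, and it takes no further action. For an item $x$, define
\[
u_j(x)=\mathbf 1[x\text{ is alive in }G_j]\cdot\prod_{a\text{ in the support of }x}K^{-2s_j(a)},\qquad \wt_j(x)=\sigma_ju_j(x).
\]
Note that $u_j(x)$ is nonincreasing in $j$. We maintain an oracle for $G_j$ that costs at most $c_j$ queries, and that also reports the counter of the node and whether it has failed. So $u_j(x)$ can be computed with $qSc_j$ queries once the moves of $x$ are known.

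In each round, each pair $(v,i)$ independently draws a Poisson process of rate $1$ on $[0,\infty)$. Its points are called \emph{tickets}. For $\theta\in\{1,\eta\}$, the \emph{$\theta$-scan} of a node $a$ in round $j$ considers every ticket $\xi\le\theta\sigma_j$ in the slots of $a$. It opens the slot, and discards the ticket unless the slot holds an item $x$ whose support contains $a$. It then computes $u_0(x),u_1(x),\dots,u_j(x)$ in this order, and discards the ticket as soon as $\xi>\theta\sigma_ju_i(x)$. Computing $u_i(x)$ is charged $qSc_i$ queries. If the total charge would exceed $c_{j+1}/3$, the scan stops and \emph{overflows}. Otherwise it finds exactly the tickets with $\xi\le\theta\wt_j(x)$.

Round $j$ consists of the following simultaneous actions.
\begin{enumerate}
\item A ticket $\xi$ of an item $x$ \emph{wins} if $\xi\le\eta\wt_j(x)$. For each item with a winning ticket, we apply its first profitable move in a fixed order.
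\item A node increases its counter by one if its $1$-scan overflows or finds a ticket.
\item A node fails if its $\eta$-scan overflows or its counter reaches $J$.
\end{enumerate}
A node that does not fail learns all its new edges from its $\eta$-scan. For a failed node, the oracle only has to return the root edge of length $0$. So the oracle for $G_{j+1}$ costs at most $c_j+2c_{j+1}/3\le c_{j+1}$. Since $K^r=O(D')$, the final oracle costs $O(D'^{\,1+\log_KC})\cdot c_0$. We choose $K$ so that $\log_KC\le\delta$.

\subsection*{Analysis of the pass}

The \emph{load} $\mu_j(a)$ is the sum of $\wt_j(x)$ over the items whose support contains $a$. We set it to $0$ if $a$ has failed before round $j$. Let
\[
W=\E\sum_{j=0}^r\sum_a\mu_j(a),\qquad W_2=\E\sum_{j=0}^r\sum_a\mu_j(a)^2 .
\]

\begin{claim}\label{clm:second}
$W_2\le2N+2K^2W$.
\end{claim}

\begin{proof}
We have $\mu_0(a)\le1$. Condition on the rounds before $j$, and write $\mu=\mu_j(a)$. Always $\mu_{j+1}(a)\le K\mu$, and $\mu_{j+1}(a)\le\mu/K$ if the counter increases. The counter increases whenever some item at $a$ has a ticket below its weight, which has probability $1-e^{-\mu}$. Hence
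\[
\E[\mu_{j+1}(a)^2]\le\mu^2/K^2+K^2\mu^2e^{-\mu}\le\mu^2/2+K^2\mu .
\]
Summing gives $W_2\le N+W_2/2+K^2W$.
\end{proof}

Call a winning ticket of round $j$ \emph{clean} if the support of its item shares no cell of $G_j$ with that of any other winning ticket of the round. By (S2) and (S3), the drops of the moves of clean tickets add up. Therefore
\begin{equation}\label{eq:clean}
\sum_{\text{clean tickets}}(y\ell+g)\ \le\ \Phi(G)-\Phi(G')\ \le\ N\Lambda ,
\end{equation}
where $\ell$ denotes the loss of the move applied for the ticket.

No node of a cell has failed. So the number of winning tickets that touch a given cell is Poisson, with mean at most $\eta$ times the total load of the cell. A Poisson variable $Y$ satisfies $\E[Y\cdot\mathbf 1[Y\ge2]]\le\E[Y]^2$. By the Cauchy--Schwarz inequality, the expected number of winning tickets that are not clean is thus at most $\eta^2SW_2$.

On the other hand, the expected number of winning tickets is at least $\eta W/q$. Combining these bounds with \eqref{eq:clean} and Claim~\ref{clm:second} gives
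\[
\eta W/q\ \le\ N\Lambda/g+2\eta^2S(N+K^2W).
\]
Since $\eta\le1/(4qSK^2)$, it follows that
\begin{equation}\label{eq:load}
\eta(W+N)\le C_1N,\qquad\text{where }C_1=2q(\Lambda/g+1)+1 .
\end{equation}
The constant $C_1$ does not depend on $C$, $K$, $\eta$ or $J$.

\begin{claim}\label{clm:overflow}
The expected number of $\theta$-scans that overflow is at most $6qS\theta(W+N)/C$.
\end{claim}

\begin{proof}
Condition on the rounds before $j$, and consider a node $a$ that has not failed. Opening slots and computing $u_0$ have expected charge at most $\theta\sigma_jD'c_0=\theta K^jc_0$. For $i\ge1$, the value $u_i(x)$ is computed only for tickets $\xi\le\theta\sigma_ju_{i-1}(x)$. The expected number of these is $\theta K^{j-i+1}\mu_{i-1}(a)$. By Markov's inequality, the scan overflows with probability at most
\[
3\theta\Big(C^{-(j+1)}+qS\sum_{i=1}^jC^{-(j+1-i)}\mu_{i-1}(a)\Big).
\]
Sum over $j$ and $a$, using $\sum_{l\ge1}C^{-l}\le2/C$.
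\end{proof}

Using \eqref{eq:load}, we now bound the expectations of four quantities.
\begin{itemize}
\item The number of nodes that fail by an overflow has expectation at most $6qSC_1N/C$.
\item The number of winning tickets that are not clean has expectation at most $\eta^2SW_2\le2\eta SK^2C_1N$.
\item The expected total increase of the counters is at most $W+(W+N)\le2C_1N/\eta$. So the expected number of counters that reach $J$ is at most $2C_1N/(\eta J)$.
\item Let $U'$ be the set of nodes that have not failed and lie in the support of an item alive in $G'$. Such an item is alive in $G_r$ and has $\wt_r(x)\ge J$. Hence $\E|U'|\le W/J\le C_1N/(\eta J)$.
\end{itemize}
By the order in which the constants are chosen, each of these can be made an arbitrarily small fraction of $N$. Each quantity is then negligible after multiplication by $q\Lambda$. Part (a) follows from \eqref{eq:clean} and the first three bounds.

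For part (b), let $\bar G$ be $G'$ with root edges of length $0$ added at $U'$. Each such edge lowers $\Phi$ by at most $\Lambda$, so $\Phi(G')\lesssim\Phi(\bar G)$. No item is alive in $\bar G$. Indeed, such an item would be alive in $G'$, so all nodes of its support would have root edges of length $0$ in $\bar G$, and all its drops would vanish. By (S2),
\[
\Phi(\bar G)\le\mst\Big(\bar G\cup\bigcup_iE_i\Big)+\sum_i\drop_{\bar G}(E_i)\le\mst\Big(G\cup\bigcup_iE_i\Big)+y\sum_i\ell_i+qNg .
\]
The last term is negligible. \qed

\section{Proof of Lemma~\ref{lem:access}}\label{sec:access}

We first construct the net and the radii $\beta$. We then shrink the radii in rounds, until every point is seen by few net points.

\subsection*{Step 1. The net}

Let $\rho_0=\lambda/\log^2n$. Give the terminals independent uniform ranks in $[0,1]$. Let $f(t)$ be the terminal of least rank within distance $\rho_0$ of $t$, and let $P=\{t:f(t)=t\}$. Distinct points of $P$ are more than $\rho_0$ apart, so $|P|=\tilde O(\kappa)$ by Observation~\ref{obs:pack}.

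Follow the sequence $t,f(t),f(f(t)),\dots$, revealing the ranks in one ball at a time. The current rank is always the least one revealed so far. If the sequence continues, then the next rank is the minimum of one or more independent uniform values below the current rank. So the rank is at least halved with probability at least $1/2$. With high probability all ranks exceed $n^{-O(1)}$, and the sequence reaches $P$ within $O(\log n)$ steps. This proves (N1).

Scanning the terminals in order of rank finds $f(t)$ after some number $s(t)\le n$ of queries. If there are $n_t$ terminals within $\rho_0$ of $t$, then $s(t)=O(n\log n/n_t)$ with high probability. Observation~\ref{obs:pack} gives $\sum_t1/n_t=\tilde O(\kappa)$, and hence $\sum_ts(t)=\tilde O(n\kappa)$.

\subsection*{Step 2. The radii $\beta$}

Order $V$ at random, and make the set $H'$ of its first $\lceil\kappa/\log^2n\rceil$ points hubs. For $t\in T$ and $v\in V$, the procedure $\Test(t,v)$ scans $H'$ in order, and rejects as soon as it finds a point at distance at most $w(t,v)$ from $t$. If there is none, it accepts exactly when $t\in P$. Let $x(t,v)\le4n$ be its number of queries, plus $n$ if it accepts.

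If $v$ is the $i$-th nearest point to $t$, then with high probability the scan has length $O(n\log n/i)$, and it rejects unless $i=\tilde O(D)$. Therefore
\[
\sum_{t,v}x(t,v)=\tilde O\Big(n^2+D\sum_ts(t)+Dn|P|\Big)=\tilde O(n^2).
\]
Let $\omega(v)=\sum_tx(t,v)/n$. This is at least the number of terminals $t$ for which $\Test(t,v)$ accepts.

We next turn points that are expensive to examine into hubs, by means of \emph{trials}. For every $t\in T$ there is a trial at $v$ that runs $\Test(t,v)$. It has price $x(t,v)$ and is \emph{active} with probability $1/D$. Each terminal $v$ has one further trial, always active, that tests whether $v\in P$. Its price is $s(v)+n\cdot\mathbf 1[v\in P]$. An active trial of price $x$ \emph{fires} with probability $\pi x/(4n)$, where $\pi=\log^{-c}n$. All these choices are independent. A point becomes a hub if one of its trials fires. The expected number of such hubs is $\pi\cdot\tilde O(\kappa)$, which is $O(\kappa/\log^2n)$ for a suitable $c$.

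Let $\beta(t)$ be the minimum of $\Lambda$ and the distance from $t$ to the hubs chosen so far. To compute it, query all distances from $t$. Then run the active trials in order of distance from $t$, until a hub is found or the distance reaches $\Lambda$. With high probability, the active trials that precede the first one to fire have total price $O(n\log n/\pi)$. So the computation takes $\tilde O(n)$ queries, it identifies $B(t)\cap P$, and this set has size $\tilde O(1)$. Since $B(t)$ avoids $H'$, it has size $\tilde O(D)$.

The same argument, applied without conditioning on which trials are active, gives with high probability
\begin{equation}\label{eq:omega}
\sum_{v\in B(t)}\omega(v)\le Z_0\qquad\text{for all }t\in P,
\end{equation}
for a fixed number $Z_0=\tilde O(D)$ with $Z_0\ge1$.

\subsection*{Step 3. The radii $\beta^*$}

Set $\Gamma=2^{\lceil\sqrt{\log n}\rceil}$, $\Delta_i=2^i\Gamma^2$ and $Z_i=Z_0/\Gamma^i$. Let $r=O(\sqrt{\log n})$ be the first index with $Z_r<1$. We define radii $\beta=\beta_0\ge\beta_1\ge\dots\ge\beta_r=\beta^*$ on $P$. Write
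\[
B_i(t)=\{v:w(t,v)<\beta_i(t)\},\qquad L_i(v)=\{t\in P:v\in B_i(t)\},\qquad d_i(v)=|L_i(v)|.
\]
The procedure $\Test(t,v)$ accepts every $t\in L_0(v)$. Hence $d_0(v)\le\omega(v)$. Moreover, for any $Y\subseteq T$ we can find $Y\cap L_0(v)$ with $\tilde O(\sum_{t\in Y}x(t,v))$ queries, by computing $\beta(t)$ for each accepted $t$.

We maintain the following invariant, for all $i\ge1$ and $t\in P$:
\begin{equation}\label{eq:inv}
\sum_{v\in B_i(t):\ d_{i-1}(v)\ge\Delta_i}d_{i-1}(v)\ \le\ Z_i .
\end{equation}
The degrees here are those from \emph{before} round $i$. Since degrees only decrease, \eqref{eq:omega} and \eqref{eq:inv} also imply, for all $i\ge0$,
\begin{equation}\label{eq:inv2}
\sum_{v\in B_i(t):\ d_i(v)\ge\Delta_i}d_i(v)\ \le\ Z_i .
\end{equation}
We also ensure that $\beta_i(t)$ can be computed within a budget of $b_i=(\Gamma\log^{c'}n)^ib_0$ queries. Here $b_0=\tilde O(n)$ is the bound from Step 2, with $b_0\ge n$, and $c'$ is a large constant. Note that $Z_ib_{i+1}=\hat O(nD)$ for $i<r$, and $b_r=\hat O(nD)$.

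\paragraph{Round $i$.}
Let $c$ be a large constant and $\pi_i=c\log n/Z_i$. For each point $v$ and each power of two $s$ with $\Delta_i\le s\le n$, \emph{select} the pair $(v,s)$ with probability $\min\{1,\pi_is\}$. The pair has its own random set $Y\subseteq T$, which contains each terminal with probability $c\log n/s$. All choices are independent. For $l=0,\dots,i-1$ in turn, a selected pair checks whether $|Y\cap L_l(v)|\ge\frac34c\log n$, and it stops at the first failure. If all checks succeed, $v$ becomes a hub.

A net point $t$ computes $\beta_{i-1}(t)$ and runs the selected pairs at the points of $B_{i-1}(t)$. It sets $\beta_i(t)$ to the minimum of $\beta_{i-1}(t)$ and the distance to the hubs that it finds. Each call for a radius $\beta_l$ is charged $b_l$ queries. If the total would exceed $b_i$, then $t$ stops, becomes a hub itself, and sets $\beta_i(t)=0$. In both cases (N2) is preserved.

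By the Chernoff bound, with high probability every check succeeds when $d_l(v)\ge s$, and fails when $d_l(v)\le s/2$. This event is independent of which pairs are selected.

\paragraph{The invariant.}
A point with $d_{i-1}(v)\ge\Delta_i$ becomes a hub with probability at least $\min\{1,\pi_id_{i-1}(v)/2\}$, through the largest power of two $s\le d_{i-1}(v)$. Order these points by distance from $t$, and take the shortest prefix whose total degree exceeds $Z_i$, if there is one. It contains a hub except with probability $e^{-\pi_iZ_i/2}$. In that case $B_i(t)$ contains only a proper initial part of the prefix. This proves \eqref{eq:inv}.

\paragraph{The number of hubs.}
A pair $(v,s)$ makes $v$ a hub only if $d_{i-1}(v)>s/2\ge\Delta_{i-1}$. So $v$ becomes a hub in this way with probability at most $4\pi_id_{i-1}(v)$. Summing \eqref{eq:inv2} over $t\in P$ shows that the points with $d_{i-1}(v)\ge\Delta_{i-1}$ satisfy $\sum_vd_{i-1}(v)^2\le|P|Z_{i-1}$. Since $\Delta_{i-1}\ge\Gamma^2$, the expected number of these hubs is at most
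\[
4\pi_i|P|Z_{i-1}/\Gamma^2=O(|P|\log n/\Gamma).
\]

It remains to bound the probability that $t$ exceeds its budget. Fix one of the $O(\log n)$ values of $s$. By \eqref{eq:omega}, the expected cost of finding the sets $Y\cap L_0(v)$ is $\tilde O(\pi_iZ_0n)=\tilde O(\Gamma^i)\,b_0$.

For $1\le l<i$, check $l$ computes $\beta_l$ at the points of $Y\cap L_{l-1}(v)$. It is reached only if $d_{l-1}(v)>s/2\ge\Delta_l$. Also $v\in B_{i-1}(t)\subseteq B_l(t)$. So by \eqref{eq:inv}, the expected cost of these checks is $\tilde O(\pi_iZ_l)\,b_l=\tilde O(\Gamma^{i-l})\,b_l$.

The hidden polylogarithmic factors do not depend on $c'$. The expected total cost is therefore at most $b_i\log^{O(1)-c'}n$. By Markov's inequality, for large $c'$ the expected number of net points that exceed their budgets, over all rounds, is $O(\kappa/\log^2n)$. This completes the bound on $\E|H|$ and the proof of (N3).

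\subsection*{Step 4. The lists}

Every point $v$ has $d_r(v)<\Delta_r$. Otherwise any $t\in L_r(v)$ would violate \eqref{eq:inv2}, because $Z_r<1$. Define $L(v)=L_l(v)$ for the first $l$ with $d_l(v)<\Delta_r$. Since $\Delta_r=n^{o(1)}$, property (N4) holds.

The procedure $\List(t,v)$ computes $L_0(v),L_1(v),\dots$, obtaining each set by filtering the previous one. It answers ``no'' as soon as $t$ is removed, and otherwise it stops at $L(v)$. By \eqref{eq:omega}, computing $L_0(v)$ for all $v\in B(t)$ costs $\tilde O(nD)$ queries. Passing from $L_l(v)$ to $L_{l+1}(v)$ costs $d_l(v)b_{l+1}$ queries. It is done only if $v\in B_l(t)$ and $d_l(v)\ge\Delta_r\ge\Delta_l$. By \eqref{eq:inv2}, the total cost over such $v$ is at most $Z_lb_{l+1}=\hat O(nD)$. Summing over $l<r$ proves (N5). \qed

\begin{thebibliography}{MRTV26}

\bibitem[BD97]{BD97}
A.~Borchers and D.-Z. Du.
The $k$-Steiner ratio in graphs.
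\emph{SIAM Journal on Computing}, 26(3), 1997.

\bibitem[CKT23]{CKT23}
Y.~Chen, S.~Khanna, and Z.~Tan.
Query complexity of the metric Steiner tree problem.
In \emph{SODA}, 2023. arXiv:2211.03893.

\bibitem[CS09]{CS09}
A.~Czumaj and C.~Sohler.
Estimating the weight of metric minimum spanning trees in sublinear time.
\emph{SIAM Journal on Computing}, 39(3), 2009.

\bibitem[CW16]{CW16}
A.~Chakrabarti and A.~Wirth.
Incidence geometries and the pass complexity of semi-streaming set cover.
In \emph{SODA}, 2016.

\bibitem[Du95]{Du95}
D.-Z. Du.
On component-size bounded Steiner trees.
\emph{Discrete Applied Mathematics}, 60, 1995.

\bibitem[Gha16]{Gha16}
M.~Ghaffari.
An improved distributed algorithm for maximal independent set.
In \emph{SODA}, 2016.

\bibitem[HM85]{HM85}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{Journal of the ACM}, 32(1), 1985.

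\bibitem[KMNT20]{KMNT20}
M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard, and J.~Tardos.
Space efficient approximation to maximum matching size from uniform edge samples.
In \emph{SODA}, 2020. arXiv:1907.05725.

\bibitem[KZ97]{KZ97}
M.~Karpinski and A.~Zelikovsky.
New approximation algorithms for the Steiner tree problems.
\emph{Journal of Combinatorial Optimization}, 1, 1997.

\bibitem[MRTV25]{MRTV25}
S.~Mahabadi, M.~Roghani, J.~Tarnawski, and A.~Vakilian.
Sublinear metric Steiner tree via improved bounds for set cover.
In \emph{ITCS}, 2025. arXiv:2411.09059.

\bibitem[MRTV26]{MRTV26}
S.~Mahabadi, M.~Roghani, J.~Tarnawski, and A.~Vakilian.
Tight bounds for sublinear metric Steiner tree.
arXiv:2611.11986, 2026.

\bibitem[MTV26]{MTV26}
S.~Mahabadi, J.~Tarnawski, and A.~Vakilian.
A better lower bound for sublinear metric Steiner tree.
arXiv:2610.41666, 2026.

\bibitem[RZ05]{RZ05}
G.~Robins and A.~Zelikovsky.
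Tighter bounds for graph Steiner tree approximation.
\emph{SIAM Journal on Discrete Mathematics}, 19(1), 2005.

\bibitem[Zel93]{Zel93}
A.~Zelikovsky.
An $11/6$-approximation algorithm for the network Steiner problem.
\emph{Algorithmica}, 9, 1993.

\end{thebibliography}

\end{document}
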